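# A short proof of the orthogonality of super-Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atai, Hallnäs and Langmann proved that the super-Macdonald polynomials are orthogonal with respect to an integral over a product of two tori, and they computed the norms. Their proof rests on the deformed Macdonald–Ruijsenaars operator. We give a shorter proof of the full theorem that does not use this operator. An inclusion–exclusion over contours shows that it does not matter which of the two tori is the larger. A single limit then gives both the orthogonality and the norms.

## 1. The theorem

Let $0<q,t<1$, $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$. For $r\in\mathbb Z\setminus\{0\}$ put

$$
c=(t/q)^{1/2},\qquad
\kappa_r=\frac{q^{r/2}-q^{-r/2}}{t^{r/2}-t^{-r/2}}=c^r\,\frac{1-q^r}{1-t^r},\qquad
p_r(x|y)=\sum_{i=1}^n x_i^r-\kappa_r\sum_{j=1}^m y_j^r .
$$

Note that $\kappa_{-r}=\kappa_r$. The *super-Macdonald polynomial* $SP_\lambda(x,y;q,t)$ of Sergeev and Veselov [SV] is the image of the Macdonald function $P_\lambda(\,\cdot\,;q,t)$ under the homomorphism sending each power sum $p_r$ to $p_r(x|y)$.

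Let $\Lambda_{n,m}$ be the complex algebra generated by the $p_r(x|y)$ with $r\ge1$. By [SV, Theorem 5.8], it consists of the polynomials that are symmetric in $x$ and in $y$, and for which the shifts $x_i\to qx_i$ and $y_j\to t^{-1}y_j$ give the same result on the hyperplane $q^{1/2}x_i=t^{-1/2}y_j$, for all $i,j$. Both descriptions are used in [AHL21]. We use only the first.

**The form.** Write $\mathbb T_\xi$ for the positively oriented circle $|z|=\xi$, and $\mathbb T=\mathbb T_1$. All integrals are taken against $dz/(2\pi\mathrm i z)$ in each variable, and we omit this measure. With $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$ and $D(z)=(1-cz)(1-c/z)$, put

$$
\Delta_n(x;q,t)=\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty},\qquad
\Delta_{n,m}(x,y)=\frac{\Delta_n(x;q,t)\,\Delta_m(y;t,q)}{\prod_{i,j}D(x_i/y_j)} .
$$

Let $M=\max(c,1/c)$. Call radii $\xi,\xi'>0$ *admissible* if $\xi/\xi'>M$ or $\xi/\xi'<1/M$. For admissible radii and $f,g\in\Lambda_{n,m}$, define

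$$
\langle f,g\rangle=\frac1{n!\,m!}\int_{\mathbb T_\xi^n\times\mathbb T_{\xi'}^m}\Delta_{n,m}\,f\,g^*,
\qquad g^*(x,y)=\overline{g(1/\bar x,1/\bar y)} .
$$

For $m=0$ this is Macdonald's scalar product

$$
\langle f,g\rangle_{n;q,t}=\frac1{n!}\int_{\mathbb T^n}\Delta_n(x;q,t)\,f\,\bar g .
$$

For $\ell(\lambda)\le n$ set $N_n(\lambda;q,t)=\langle P_\lambda,P_\lambda\rangle_{n;q,t}$. Its value, which the proof does not need, is [Mac, §VI.9]

$$
N_n(\lambda;q,t)=\prod_{1\le i<j\le n}
\frac{(q^{\lambda_i-\lambda_j}t^{j-i};q)_\infty\,(q^{\lambda_i-\lambda_j+1}t^{j-i};q)_\infty}
{(q^{\lambda_i-\lambda_j}t^{j-i+1};q)_\infty\,(q^{\lambda_i-\lambda_j+1}t^{j-i-1};q)_\infty}.
$$

(In recalling these two classical formulas, the arXiv version of [AHL21] omits the factor $1/n!$ and prints the last exponent as $j-i+1$. These are misprints, as the Schur case $m=0$, $q=t$ shows.)

**Partitions.** Suppose a box $\square$ of $\lambda$ has $a$ boxes to its right (its arm) and $l$ boxes below it (its leg). Put

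$$
b_\lambda(\square)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad
b_\lambda(q,t)=\prod_{\square\in\lambda}b_\lambda(\square)=\frac1{b_{\lambda'}(t,q)} .
$$

Cutting $\lambda$ below row $n$, or to the right of column $m$, gives the partitions

$$
\begin{aligned}
\lambda_{\le n}&=(\lambda_1,\dots,\lambda_n), & s(\lambda)&=(\lambda_{n+1},\lambda_{n+2},\dots)',\\
\lambda'_{\le m}&=(\lambda'_1,\dots,\lambda'_m), & e(\lambda)&=(\lambda'_{m+1},\lambda'_{m+2},\dots)' .
\end{aligned}
$$

Let $H_{n,m}=\{\lambda:\lambda_{n+1}\le m\}$. For $\lambda\in H_{n,m}$ we have $\ell(s(\lambda))\le m$ and $\ell(e(\lambda))\le n$.

**Theorem** (Atai–Hallnäs–Langmann [AHL21, Theorem 3.1]).

(a) *The form $\langle\cdot,\cdot\rangle$ on $\Lambda_{n,m}$ is Hermitian and does not depend on the choice of admissible radii.*

(b) *Let $\lambda,\mu\in H_{n,m}$. Then $\langle SP_\lambda,SP_\mu\rangle=0$ unless $\lambda=\mu\supseteq(m^n)$. In that case, with $e=e(\lambda)$ and $s=s(\lambda)$,*

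$$
\langle SP_\lambda,SP_\lambda\rangle=(t/q)^{|s|}\,\frac{b_e(q,t)\,b_s(t,q)}{b_\lambda(q,t)}\,N_n(e;q,t)\,N_m(s;t,q).
\tag{1}
$$

## 2. The known proof, and what is new

The only earlier proof I know is that of [AHL21], which follows the same authors' treatment of the Jack case [AHL19]. It has three main parts.

1. The $SP_\lambda$ are eigenfunctions of the deformed Macdonald–Ruijsenaars operator. This is imported from [SV, Proposition 5.3 and Theorem 5.4].
2. That operator is self-adjoint [AHL21, Lemma 4.3, Appendices C.3 and C.4], and its eigenvalues are generically distinct. This gives orthogonality. (Fujii and Nobukawa [FN] have since extended the adjointness computation to operators of higher order.)
3. The norms are found by moving the tori apart. This step uses an expansion in skew Macdonald functions and the extremal $(q,t)$-Littlewood–Richardson coefficients [AHL21, Lemmas 2.1 and 2.2, §4.2, Appendices C.1 and C.2].

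Part (a) is deduced last, from (b).

We reverse the order. The new step is a direct proof of (a), by an induction and one residue computation (§3). It uses no theory of Macdonald polynomials. Previously a direct proof was given only for $n=m=1$ [AHL21, Appendix D].

We then observe that moving the tori apart, an idea we take from [AHL19, AHL21], evaluates $\langle SP_\lambda,SP_\mu\rangle$ whenever $|s(\lambda)|\ge|s(\mu)|$. By (a), this covers every pair. Thus parts 1 and 2 above are not needed, and neither are skew functions or Littlewood–Richardson coefficients. No result of [AHL21] is assumed.

For (b) we use three textbook facts about *ordinary* Macdonald polynomials.

**(M1) Tableau formula** [Mac, VI (6.24), (7.13′)]. We have $P_\lambda(z)=\sum_T\psi_T\,z^T$, summed over semistandard tableaux of shape $\lambda$. The weight $\psi_T$ is the product of the numbers $\psi_{\nu/\mu}$ over the horizontal strips $\nu/\mu$ formed by equal entries of $T$. Here $\psi_{\nu/\mu}=\prod b_\mu(\square)/b_\nu(\square)$, taken over the boxes of $\mu$ whose row meets $\nu/\mu$ and whose column does not.

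**(M2) Duality** [Mac, VI (5.1)]. The homomorphism $p_r\mapsto(-1)^{r-1}\frac{1-q^r}{1-t^r}p_r$ sends $P_\lambda(\,\cdot\,;q,t)$ to $b_{\lambda'}(t,q)P_{\lambda'}(\,\cdot\,;t,q)$. By homogeneity, $p_r\mapsto-\kappa_rp_r$ therefore sends it to $(-c)^{|\lambda|}b_{\lambda'}(t,q)P_{\lambda'}(\,\cdot\,;t,q)$.

**(M3) Orthogonality and shift** [Mac, VI (9.5), (4.17)]. The $P_\lambda(x_1,\dots,x_n;q,t)$ with $\ell(\lambda)\le n$ are orthogonal for $\langle\cdot,\cdot\rangle_{n;q,t}$, and $x_1\cdots x_nP_\lambda=P_{\lambda+(1^n)}$.

We also use the exchange $(x,n,q)\leftrightarrow(y,m,t)$. It inverts $c$ and $\kappa_r$, so the definitions give

$$
p_r(x|y;q,t)=-\kappa_r\,p_r(y|x;t,q),\qquad
\Delta_{m,n}(y,x;t,q)=c^{2nm}\Delta_{n,m}(x,y;q,t).
\tag{2}
$$

## 3. Proof of (a): exchanging the tori

Let $F$ be a Laurent polynomial in $x,y$. The function

$$
\Phi(\alpha,\beta)=\int_{\mathbb T^n\times\mathbb T^m}(\Delta_{n,m}F)(\alpha x,\beta y)
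$$

is holomorphic on each of the connected domains $|\alpha/\beta|>M$ and $|\alpha/\beta|<1/M$ in $(\mathbb C^*)^2$. It depends only on $|\alpha|$ and $|\beta|$, so it is constant on each domain. Call the two constants $I^+(F)$ and $I^-(F)$, respectively.

**Proposition.** *If $F$ is a polynomial in the $p_r(x|y)$, $r\in\mathbb Z\setminus\{0\}$, then $I^+(F)=I^-(F)$.*

*Proof.* We use induction on $n+m$, for all $q,t$ at once. If $nm=0$, then $\Phi$ is holomorphic on all of $(\mathbb C^*)^2$ and hence constant. Otherwise we make three reductions.

- By linearity, let $F=p_{r_1}(x|y)\cdots p_{r_h}(x|y)$. We may assume $r_1+\dots+r_h=0$, since otherwise rotating all variables by a common phase shows that both integrals vanish.
- By (2), we may assume $n\ge m$.
- Both integrals are real analytic in $(q,t)\in(0,1)^2$, because locally the radii can be kept fixed and the integrand is holomorphic in $(q,t)$. So we may assume $t<q$.

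Now $t<c<1$. Fix $\rho$ with

$$
1/c<\rho<1/t .
$$

Let $C_\pm=\mathbb T_{\rho^{\pm1}}$, and let $A_\pm$ be the closed annulus between $\mathbb T$ and $C_\pm$. Since $t\rho<1$, the function $\Delta_n(x;q,t)$ is holomorphic near $A_+^n$ and near $A_-^n$. Integrate each $x_i$ over the difference of two circles:

$$
J^\pm=\int_{y\in\mathbb T^m}\ \int_{x\in(C_\pm-\mathbb T)^n}\Delta_{n,m}F .
$$

We evaluate $J^+-J^-$ in two ways.

*Step 1: expanding the contour gives $J^+-J^-=I^+(F)-I^-(F)$.*

By symmetry in $x$,

$$
J^\pm=\sum_{k=0}^n(-1)^{n-k}\binom nk I_k^\pm,\qquad
I_k^\pm=\int_{y\in\mathbb T^m}\ \int_{x\in C_\pm^k\times\mathbb T^{n-k}}\Delta_{n,m}F .
$$

As $\rho>1/c=M$, we have $I_n^\pm=I^\pm(F)$. It remains to show that $I_k^+=I_k^-$ for $k<n$.

Write $x=(x',w)$ with $x'=(x_1,\dots,x_k)$, and fix $w\in\mathbb T^{n-k}$. Then

$$
\Delta_{n,m}(x,y)=\Delta_{k,m}(x',y)\,\Delta_{n-k}(w;q,t)\prod_{l=1}^{n-k}E(x',y;1/w_l)\,E(1/x',1/y;w_l),
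$$

where

$$
E(x',y;u)=\prod_{i=1}^k\frac{(x_iu;q)_\infty}{(tx_iu;q)_\infty}\,\prod_{j=1}^m\frac1{1-cy_ju}.
$$

Expanding the logarithm of each factor for small $u$ (compare [SV, Lemma 5.5]) gives

$$
E(x',y;u)=\exp\Bigl(-\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,p_r(x'|y)\,\frac{u^r}{r}\Bigr).
$$

So the Taylor coefficients of $E$ in $u$ are polynomials in the $p_r(x'|y)$.

For $(x',y)$ on either torus $C_\pm^k\times\mathbb T^m$, the product defining $E$ is holomorphic in the disc $|u|<\min(1/(t\rho),1/c)$, whose radius exceeds $1$. By Cauchy's estimates, its Taylor series converges at $|u|=1$ uniformly on both tori. The same holds for $E(1/x',1/y;u)$, with $p_{-r}$ in place of $p_r$. Also $F$ is a polynomial in the $p_r(x'|y)$, because $p_r(x|y)=p_r(x'|y)+\sum_l w_l^r$.

Thus, for fixed $w$, the integrand is $\Delta_{k,m}(x',y)$ times a limit of polynomials in the $p_r(x'|y)$, uniform on the union of the two tori. By the induction hypothesis for $(k,m)$, its integrals over the two tori agree. Integrating over $w$ gives $I_k^+=I_k^-$.

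*Step 2: taking residues gives $J^+=J^-$.*

Fix $y\in\mathbb T^m$ with distinct coordinates; this excludes only a null set. The cycle $C_\pm-\mathbb T$ is $\pm\partial A_\pm$. For $x\in A_\pm^n$, the only poles of the integrand come from the one-variable factors $1/D(x_i/y_j)$. They are simple, they lie at $x_i=c^{\mp1}y_j$, and

$$
\pm\operatorname*{Res}_{z=c^{\mp1}y_j}\frac{1}{z\,D(z/y_j)}=\frac1{c^2-1}.
$$

The $x$-integral is therefore a sum over the points $x_i=c^{\mp1}y_{\sigma(i)}$, where $\sigma$ runs over the maps $\{1,\dots,n\}\to\{1,\dots,m\}$. Only injective maps contribute, because $\Delta_n(x;q,t)$ vanishes when two coordinates coincide.

If $n>m$, there are no such maps, and $J^+=J^-=0$. If $n=m$, the $n!$ bijections contribute equally, and

$$
J^\pm=\frac{n!}{(c^2-1)^n}\int_{\mathbb T^n}
\frac{\Delta_n(y;q,t)\,\Delta_n(y;t,q)}{\prod_{i\ne j}(1-y_i/y_j)(1-c^2y_i/y_j)}\;F(c^{\mp1}y,y).
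$$

Only the last factor depends on the sign. Since $c^2=t/q$, we have $(1-t^r)\kappa_r=c^r-t^rc^{-r}$. Equivalently $c^r-\kappa_r=t^r(c^{-r}-\kappa_r)$, that is,

$$
p_r(cy\,|\,y)=t^r\,p_r(c^{-1}y\,|\,y)\qquad(r\ne0).
$$

As $r_1+\dots+r_h=0$, it follows that $F(cy,y)=F(c^{-1}y,y)$. So $J^+=J^-$ in this case too. ∎

**Proof of (a).** We have $p_r(x|y)^*=p_{-r}(x|y)$, so the Proposition applies to $fg^*$ for all $f,g\in\Lambda_{n,m}$. Hence $\langle f,g\rangle$ does not depend on the admissible radii.

Since $\Delta_{n,m}^*=\Delta_{n,m}$, the substitution $(x,y)\mapsto(1/\bar x,1/\bar y)$, which inverts the radii and preserves the angles, gives $\overline{I^+(gf^*)}=I^-(fg^*)$. Therefore $\overline{\langle g,f\rangle}=\langle f,g\rangle$. ∎

## 4. Proof of (b): one limit

We need the parts of $SP_\lambda$ of lowest and of highest degree in $y$. Each is a single product. The first formula below refines the leading monomial found in the proof of [SV, Theorem 5.6].

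**Lemma.** *For $\lambda\in H_{n,m}$, with $s=s(\lambda)$ and $e=e(\lambda)$,*

$$
SP_\lambda=(-c)^{|s|}\,b_s(t,q)\,P_{\lambda_{\le n}}(x;q,t)\,P_s(y;t,q)+(\text{terms of higher degree in }y),
\tag{3}
$$

$$
SP_\lambda=(-c)^{|\lambda'_{\le m}|}\,\frac{b_e(q,t)}{b_\lambda(q,t)}\,P_e(x;q,t)\,P_{\lambda'_{\le m}}(y;t,q)+(\text{terms of lower degree in }y).
\tag{4}
$$

*Proof.* Apply (M1) to the variables $x_1,\dots,x_n,z_1,z_2,\dots$. Entries $\le n$ occur only in the first $n$ rows of a tableau $T$, so the degree in $z$ is least exactly when they fill those rows.

Such a $T$ is an arbitrary pair consisting of a tableau $T_1$ of shape $\lambda_{\le n}$ with entries $\le n$, and below it a tableau $T_2$ of shape $s'$ with entries $>n$. The weights of the strips in $T_2$ involve only boxes below row $n$, whose arms and legs do not depend on the first $n$ rows. Hence $\psi_T=\psi_{T_1}\psi_{T_2}$, and

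$$
P_\lambda(x,z)=P_{\lambda_{\le n}}(x)\,P_{s'}(z)+(\text{terms of higher degree in }z).
$$

The degree-preserving substitution $p_r(z)\mapsto-\kappa_r\sum_jy_j^r$ turns the left side into $SP_\lambda$. By (M2), this gives (3).

By (2) and (M2),

$$
SP_\lambda(x,y;q,t)=\frac{(-c)^{|\lambda|}}{b_\lambda(q,t)}\,SP_{\lambda'}(y,x;t,q).
$$

Apply (3) to the polynomial on the right; this replaces $c$, $s$, $\lambda_{\le n}$ by $1/c$, $e$, $\lambda'_{\le m}$. By homogeneity, higher degree in $x$ means lower degree in $y$. Since $|\lambda|-|e|=|\lambda'_{\le m}|$, we obtain (4). ∎

**Proof of (b).** The form is Hermitian, so we may assume $|s(\lambda)|\ge|s(\mu)|$. For every sufficiently small $\eta>0$,

$$
\langle SP_\lambda,SP_\mu\rangle=\frac1{n!\,m!}\int_{\mathbb T^n\times\mathbb T^m}\Delta_{n,m}(x,\eta y)\,SP_\lambda(x,\eta y)\,\overline{SP_\mu(x,y/\eta)} .
$$

As $\eta\to0$ we have, uniformly on this torus,

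$$
\Delta_{n,m}(x,\eta y)=(-\eta/c)^{nm}\;\overline{(x_1\cdots x_n)^m}\;(y_1\cdots y_m)^n\,\Delta_n(x;q,t)\,\Delta_m(y;t,q)\,\bigl(1+O(\eta)\bigr).
$$

Insert (3) for $SP_\lambda$ and (4) for $SP_\mu$, and absorb the two monomials using the shift in (M3). The leading term splits into an $x$-integral and a $y$-integral:

$$
\langle SP_\lambda,SP_\mu\rangle=\eta^d\bigl(K+O(\eta)\bigr),\qquad d=nm+|s(\lambda)|-|\mu'_{\le m}|,
\tag{5}
$$

where

$$
K=(-c)^{2|s(\lambda)|-d}\;\frac{b_{s(\lambda)}(t,q)\,b_{e(\mu)}(q,t)}{b_\mu(q,t)}\;
\bigl\langle P_{\lambda_{\le n}},P_{e(\mu)+(m^n)}\bigr\rangle_{n;q,t}\;
\bigl\langle P_{s(\lambda)+(n^m)},P_{\mu'_{\le m}}\bigr\rangle_{m;t,q}.
$$

Because $\mu\in H_{n,m}$, its first $m$ columns consist of $\mu\cap(m^n)$ together with all its boxes below row $n$. Therefore

$$
d=\bigl(nm-|\mu\cap(m^n)|\bigr)+\bigl(|s(\lambda)|-|s(\mu)|\bigr),
$$

and both brackets are nonnegative. The left side of (5) does not depend on $\eta$. Letting $\eta\to0$, we see that it equals $0$ if $d>0$, and $K$ if $d=0$.

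Suppose $d=0$. Then $\mu\supseteq(m^n)$, so

$$
e(\mu)+(m^n)=\mu_{\le n},\qquad \mu'_{\le m}=s(\mu)+(n^m).
$$

By (M3), $K=0$ unless $\lambda_{\le n}=\mu_{\le n}$ and $s(\lambda)=s(\mu)$, that is, unless $\lambda=\mu$. This proves that $\langle SP_\lambda,SP_\mu\rangle=0$ unless $\lambda=\mu\supseteq(m^n)$.

Finally, let $\lambda=\mu\supseteq(m^n)$. Then $d=0$, and the power of $-c$ in $K$ is $(t/q)^{|s|}$. The two scalar products in $K$ are $N_n(e;q,t)$ and $N_m(s;t,q)$, since the shift in (M3) multiplies by a function of modulus one on the torus. Hence $K$ is the right side of (1). ∎
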